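# The Lorenz system has hidden chaotic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractor is hidden if no trajectory starting near an equilibrium converges to it. It has been an open question whether the Lorenz system has a hidden chaotic attractor for some values of its parameters; the examples reported so far turned out to be long transients. We prove that it does. For every $\sigma\ge10$ and every sufficiently small $b>0$, there is a set of values of $r$ of positive Lebesgue measure for which the system has a hidden strange attractor. For other values of $r$ it has infinitely many hidden periodic attractors, or an infinite tower of hidden chain-recurrence classes. The proof is not computer assisted.

## 1. Introduction

In 1963 E. Lorenz [Lor63] found a chaotic attractor of the system
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,\qquad \sigma,r,b>0,\tag{1}$$
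by following a trajectory that starts near the origin. Starting near an unstable equilibrium is still the usual way to locate attractors. In this article we show that this procedure can miss chaotic attractors of the Lorenz system itself.

For $r>1$ the equilibria of (1) are the origin $O$ and a symmetric pair $C_\pm$. The picture for $\sigma=10$, $b=8/3$ was assembled, largely numerically, around 1980 [KY79, YY79, Spa82]. Transient chaos appears at $r\simeq13.93$ and turns into an attractor at $r\simeq24.06$. The points $C_\pm$ lose stability at $r\simeq24.74$. Tucker [Tuc02] proved that the attractor exists at $r=28$. It contains $O$, so it is reached from every neighborhood of $O$.

Leonov and Kuznetsov called such attractors *self-excited*, and all others *hidden* [LKV11, LK13]; see [D+16] for a survey. Hidden chaotic attractors were then observed numerically in Chua's circuit and in two close relatives of (1), the Glukhovsky–Dolzhansky and Rabinovich systems [LKV11, LKM15, CKLM17]. One was announced for the Lorenz system in [MS18], but it was soon recognized as a transient [SM18]. The difficulty of telling the two apart numerically is discussed in [KMKK20]. Whether (1) has a hidden chaotic attractor for some parameters is stated as an open question by Kuznetsov, Mokaev, Shoreh, Prasad and Shrimali [K+21, Sec. I, item 5]. We know of no earlier proof that (1) has a hidden attractor of any kind.

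Our main result, Theorem 3.1, answers this question. **For every $\sigma\ge10$ and every sufficiently small $b$, the Lorenz system has a hidden strange attractor for a set of values of $r$ of positive measure.** When $\sigma=10$, these values lie between $10$ and $13.1$. Near them there are values with infinitely many hidden periodic attractors. There are also uncountably many values with an infinite tower of hidden chain-recurrence classes (Theorem 3.2). De Leo and Yorke [DLY21b] conjectured that the Lorenz system has infinite towers, on the basis of computations at $b=8/3$. We do not estimate how small $b$ must be, and we make no claim about $b=8/3$.

When $b$ is small, a trajectory alternates between a fast burst away from the $z$-axis and a slow drift along it. We measure position on the axis by a level $W$, which is $0$ at the height of $C_\pm$ and increases towards $O$. During the drift the trajectory is first pulled towards the axis and then pushed away, and it cannot leave before the push has made up for the pull. We find two levels $w_*<w_2$ with different roles. A trajectory that leaves the axis at a level at least $w_2$ does so again the next time, and this traps everything that starts near $O$. A trajectory that leaves near $w_*$ can return near $w_*$. There the return map, magnified by a factor of order $1/b$, converges to
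$$\theta\mapsto\kappa\theta-L\log\sin\theta+a,$$
where $a$ is controlled by $r$. The fold of this map produces the attractors, and the trapping region hides them.

The description by bursts and drifts is due to Fowler and McGuinness [FM82a, FM82b]. By formal matched asymptotics at large $\sigma$ they derived a return map with many cusps and predicted coexisting stable motions; see also Sparrow's study of small $b$ [Spa82]. The balance between pull and push is the entry–exit relation of delayed loss of stability [Nei87]. We prove all the asymptotic statements about (1) that we use.

Sec. 2 contains the definitions. Sec. 3.1 collects the known results we need, and our own results are in Sec. 3.2.

## 2. Hidden attractors and the graph

Let $\varphi^t$ be a smooth flow on $\mathbb R^3$ with a compact absorbing set, as (1) has. We write $\alpha(p)$ and $\omega(p)$ for the backward and forward limit sets of a point $p$.

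**Definition of attractor.** A compact invariant set $\Lambda$ is an **attractor** if $\omega(p)\subset\Lambda$ for all $p$ in a neighborhood of $\Lambda$, and $\omega(p_0)=\Lambda$ for some $p_0\in\Lambda$. It is **strange** if $p_0$ can be chosen with a positive Lyapunov exponent. We use the same words for maps.

**Definition of hidden set.** A compact invariant set $\Lambda$ is **hidden** if $\omega(p)\cap\Lambda=\emptyset$ for all $p$ in some neighborhood of the set of equilibria. For attractors, this is the definition of [LK13].

**Proposition 2.1.** *Suppose that the forward trajectories starting in some neighborhood of the equilibria never meet an open set $\mathcal N$. Then every compact invariant set all of whose trajectories meet $\mathcal N$ is hidden.*

*Proof.* For $p$ in that neighborhood, $\omega(p)$ is invariant and disjoint from $\mathcal N$. ∎

**Definition of Poincaré map.** Let $D$ be a rectangle in a surface transverse to the flow. A **Poincaré map** is an embedding of $D$ into that surface of the form $F(p)=\varphi^{\tau(p)}(p)$, with $\tau$ smooth and positive.

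If $K\subset\operatorname{int}D$ is compact and $F(K)=K$, we denote by $[K]$ the union of the trajectories through $K$. When $K$ is a periodic or strange attractor of $F$, the set $[K]$ is a periodic or strange attractor of the flow. When $F(D)\subset\operatorname{int}D$, we call $D$ a **trapping rectangle**. In that case $[\bigcap_nF^n(D)]$ is an **attracting set**, that is, it attracts a neighborhood of itself uniformly.

**Definition of graph.** Write $p\sim q$ if each of $p,q$ can be reached from the other by concatenating trajectory segments of duration at least $1$, with arbitrarily small jumps. The classes of $\sim$ are the **nodes**. A node that meets an attracting set is contained in it [Con78]. There is an **edge** from a node $N$ to a node $N'$ if some point $p$ has $\alpha(p)\subset N$ and $\omega(p)\subset N'$.

**Definition of tower.** An **infinite tower** is a sequence of distinct nodes $N_1,N_2,\dots,N_\infty$, with $N_\infty$ Lyapunov stable, such that there is an edge from $N_i$ to $N_j$ whenever $i<j\le\infty$. The notion is from [DLY21a, DLY21b]. There the last node is also required to have a basin of positive measure, a property that we do not address.

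## 3. The Lorenz system

Fix $\sigma\ge10$ and let $r>1$. We use $(\sigma+1)t$ as the new time and set
$$X=\frac{\sqrt\sigma\,x}{(\sigma+1)^{3/2}},\qquad V=X',\qquad W=\frac{\sigma(r-1-z)}{(\sigma+1)^2},$$
$$k=1+\frac1\sigma,\qquad R=\frac{\sigma(r-1)}{(\sigma+1)^2},\qquad \varepsilon=\frac b{\sigma+1}.$$
With $\xi=(X,V)$, system (1) becomes
$$\xi'=A(W)\xi,\qquad W'=-P(\xi)+\varepsilon(R-W),\tag{2}$$
where
$$A(W)=\begin{pmatrix}0&1\\W&-1\end{pmatrix},\qquad P(\xi)=X(X+kV).$$
The system is symmetric under $\xi\mapsto-\xi$, and the **axis** $\xi=0$ is invariant. The equilibria are $O=(0,0,R)$ and $C_\pm=(\pm\sqrt{\varepsilon R},0,0)$. The characteristic polynomial at $C_\pm$ is
$$s^3+(1+\varepsilon)s^2+\varepsilon(1+kR)s+2\varepsilon R.$$
By the Routh–Hurwitz criterion, **$C_\pm$ are asymptotically stable for $0<R\le1$.**

The eigenvalues of $A(W)$ are
$$\lambda_\pm(W)=\tfrac12\big(-1\pm\sqrt{1+4W}\big),$$
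with eigenvectors $e_\pm(W)=(1,\lambda_\pm(W))$. They are not real for $W<-1/4$. We abbreviate $\lambda=\lambda_+$. For $W>0$ we write $\xi=\xi_+e_+(W)+\xi_-e_-(W)$, so that
$$\xi_\pm'=\lambda_\pm(W)\xi_\pm+O(|W'|\,|\xi|).\tag{3}$$

### 3.1. Nearly one-dimensional maps and Bessel functions

**Attractors.** By a **family** we mean a family of planar embeddings that is real-analytic in the point and in the parameter. A family $F_\mu$ is **$\eta$-quadratic** if it is defined for $(x,y,\mu)\in[-5,5]^2\times[1,3]$ and is within $\eta$ of $(\mu-x^2,0)$ in the $C^3$ norm in these three variables.

**Hénon-like Theorem** (Benedicks and Carleson [BC91]; Mora and Viana [MV93]; Viana [Via93, Via96]). *If $\eta$ is small enough, every $\eta$-quadratic family has a strange attractor for a set of parameters of positive Lebesgue measure.*

See also [BDV05, Ch. 4]. The theorem is usually written for $(1-\mu x^2,0)$, which differs from our model by a rescaling of $x$. That the basin contains a whole neighborhood of the attractor is proved, for orientation-preserving families, in [Via96].

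We say that a family has a **nondegenerate tangency** at a parameter if two conditions hold there. First, it has a saddle fixed point with multipliers $m>1$ and $l$, where $|l|m^3<1$. Second, the invariant manifolds of this saddle have a quadratic tangency that unfolds with nonzero speed.

**Newhouse Theorem** (Newhouse [New79]; Robinson [Rob83]). *Arbitrarily close to a parameter of nondegenerate tangency, there are open intervals in which a residual set of parameters have infinitely many attracting periodic orbits. These orbits can be found in any given neighborhood of the closure of the orbit of tangency.*

**Tangencies.** The next two propositions are versions of standard facts [TY86], [PT93, Secs. 3.4 and 6.3]. We include proofs because we cannot assume the usual linearizability hypothesis.

**Definition 3.1.** Let $g_a$ be an analytic family of interval maps with a nondegenerate critical point $c$ independent of $a$. A parameter $a_*$ is **full** if $g=g_{a_*}$ has a fixed point $p>c$ such that:

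1. $g'(p)>1$, $g'>0$ on $(c,p]$, and $g(x)<x$ on $[c,p)$;
2. $g^2(c)=p$ and $g'(g(c))\ne0$;
3. $\frac d{da}\big(g_a^2(c)-p_a\big)\neq0$ at $a_*$, where $p_a$ is the continuation of $p$.

**Proposition 3.1.** *Let $a_*$ be full. Every family that is sufficiently $C^3$-close to $(g_a(x),0)$, on a neighborhood of $[g(c),p]\times\{0\}\times\{a_*\}$, has a nondegenerate tangency at a parameter close to $a_*$, for a saddle close to $(p,0)$.*

*Proof.* The multipliers of the saddle are close to $g'(p)$ and $0$. Its local invariant manifolds, together with their dependence on $a$, are $C^2$-close to a vertical and a horizontal segment. By condition 1, an iterate of $g$ maps an interval near $p$ diffeomorphically onto a neighborhood of $c$. So the unstable manifold contains an arc $C^2$-close to a horizontal segment through $(c,0)$.

The horizontal displacement of the second image of this arc from the local stable manifold is a function of $(x,a)$ that is $C^2$-close to $g_a^2(x)-p_a$. By conditions 2 and 3, it has a nondegenerate critical point in $x$ whose critical value crosses zero with nonzero speed. ∎

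**Proposition 3.2 (Rescaling).** *Let $F_a$ have a nondegenerate tangency at $a=0$, and let $\eta>0$. There are pairwise disjoint closed parameter intervals converging to $0$, and corresponding rectangles, on each of which an iterate of $F_a$ is $\eta$-quadratic after a change of coordinates and an affine change of parameter. The rectangles shrink to a point of the unstable manifold other than the saddle. In the new coordinates, the line $y=0$ lies in the unstable manifold.*

*Proof.* Straighten the local invariant manifolds and linearize the map on the unstable one. In the resulting analytic coordinates,
$$F_a(t,s)=\big(m_at\,(1+s\,B_a(t,s)),\ s\,l_a(t,s)\big).$$
On a small complex polydisc $|t|,|s|\le2\varrho$ and for small $a$, we have $|l_a|\le\hat l$, where $\hat l\,m_0^3<1$.

For $|\tau|,|s|\le\varrho$, let $(t_i,s_i)$ be the orbit of $(m_a^{-n}\tau,s)$. Then $|s_i|\le\hat l^{\,i}\varrho$, and
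$$h_n(\tau,s,a):=t_n=\tau\prod_{i<n}\big(1+s_iB_a(t_i,s_i)\big).$$
For small $\varrho$ all partial products are within $1/4$ of $1$, so the orbit stays in the polydisc. By dominated convergence, $h_n\to\tau\,\Pi(s,a)$ uniformly, where $|\Pi-1|\le1/4$.

Choose points $(t_0,0)$ and $F_0^N(t_0,0)=(0,s_0)$ on the orbit of tangency, with $0<|t_0|,|s_0|<\varrho/2$. Write $F_a^N=(\ell,S)$. At $(t,s,a)=(t_0,0,0)$ we have $\ell=\ell_t=0$ and $\ell_{tt}\ell_a\ne0$. Put $M=m_0^n$. In the variable $Ma$, the equation
$$h_n\big(m_a^n\ell(t_0,0,a),\,S(t_0,0,a),\,a\big)=t_0$$
converges to $\ell_a\Pi(s_0,0)\,Ma=t_0$. So it has a real solution $a_n$ such that $Ma_n$ has a nonzero limit.

Now set $t=t_0+x/M$, $s=y/M^3$ and $a=a_n+\mu/M^2$. Measured from $x=y=\mu=0$, the increments of $m_a^n\ell$ and of $S$ are
$$M^{-1}\big(\ell_a\mu+\tfrac12\ell_{tt}x^2+c_1x+o(1)\big)\quad\text{and}\quad M^{-1}\big(S_tx+o(1)\big),$$
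for a constant $c_1$. Also $M^3\hat l^{\,n}\to0$. Hence, in the coordinates $(x,y)$, the map $F_a^{n+N}$ converges to
$$\Big(\Pi(s_0,0)\big(\ell_a\mu+\tfrac12\ell_{tt}x^2\big)+c_2x,\ 0\Big)$$
for a constant $c_2$. The convergence is locally uniform on $\mathbb C^3$, so it holds with all derivatives. Affine changes of $x$ and $\mu$ turn the limit into $(\mu-x^2,0)$. The parameter intervals lie within $O(M^{-2})$ of $a_n$, so they are disjoint for large $n$. ∎

**Bessel functions.** For positive $\chi\ne\nu$, set
$$\Delta=|\chi^2-\nu^2|^{1/2},\qquad \Psi=\Big|\int_\nu^\chi|s^2-\nu^2|^{1/2}\frac{ds}s\Big|.$$

**Debye's Formulas** ([Wat44, Secs. 8.4, 8.41, 8.6]). *As $\nu\to\infty$, with $\chi/\nu$ in a compact subset of $(0,1)\cup(1,\infty)$,*
$$\sqrt{\tfrac{\pi\Delta}2}\,\big(-Y_\nu(\chi),J_\nu(\chi)\big)=\begin{cases}\big(\cos(\Psi+\frac\pi4),\ \sin(\Psi+\frac\pi4)\big)+O(\nu^{-1}),&\chi>\nu,\\[4pt]\big(e^{\Psi}(1+O(\nu^{-1})),\ \frac12e^{-\Psi}(1+O(\nu^{-1}))\big),&\chi<\nu.\end{cases}$$
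*With $\Delta$ and $\Psi$ continued analytically, these formulas hold uniformly when bounded complex numbers are added to $\nu$ and $\chi$.*

Such additions only multiply the integrand in the method of steepest descent by a factor that does not involve the large parameter. By Cauchy's estimate, the formulas may be differentiated in $\chi$.

### 3.2. Trapping regions and hidden attractors for the Lorenz system

The argument has four steps.

- **A burst almost reflects the level.** For $\varepsilon=0$, the trajectory leaving the axis at level $w$ lands on it at a level $j(w)$ slightly above $-w$ (Prop. 3.3).
- **There is a balanced level below a barrier.** This is a pair of inequalities for the entry–exit integral (Prop. 3.4).
- **Trajectories from the origin stay behind the barrier** (Prop. 3.7). For this we control bursts and drifts when $\varepsilon>0$ (Props. 3.5 and 3.6).
- **The return map at the balanced level has a full fold** (Props. 3.8 and 3.9).

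**Bursts.** When $\varepsilon=0$, the axis consists of equilibria. For $0<w\le1$, let $\Gamma_w=(\xi^w,W^w)$ be the solution that tends to $(0,0,w)$ as $t\to-\infty$, with $e^{-\lambda(w)t}\xi^w(t)\to e_+(w)$.

**Proposition 3.3.** *As $t\to+\infty$, $\Gamma_w$ converges to a point $(0,0,j(w))$. The number $d=w+j(w)$ satisfies $0<\sigma d\le w^2$. If $w\le0.28$, then*
$$0.55\,w^2\le\sigma d\le0.7\,w^2.$$

*Proof.* Put $Y=X+kV$ and
$$Q=X^2+2XV+kV^2=\frac{Y^2+(k-1)X^2}k,\qquad E=W^2+Q,\qquad U=W+\frac k2X^2.$$
Then $E'=-2(k-1)V^2$ and $U'=-X^2$. So $\Gamma_w$ is bounded, and its forward limit set is an invariant subset of $\{V=0\}$ on which $E$ is constant. On each trajectory in this set, $X$ is constant and $W'=-X^2$, which forces $X=0$. Being connected, the limit set is a single point $(0,0,j)$.

All integrals below are over $\mathbb R$. The two identities give
$$\int X^2=w-j,\qquad 2(k-1)\int V^2=w^2-j^2.$$
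Moreover $(XV+X^2/2)'=V^2+WX^2$, and $\int WX^2=\frac12(w^2-j^2)-\frac k2\int X^4$. It follows that
$$\int V^2=\frac12\int X^4,\qquad \sigma d=\frac{\int X^4}{\int X^2}.\tag{4}$$
At the maximum of $X^2$ we have $V=0$, so there $X^2\le E\le w^2$. This proves the first estimate.

Next, $(WE-W^3/3)'=-PQ-2(k-1)WV^2$, and
$$PQ=X^4+(2+k)X^3V+kXV^2(2X+Y).$$
Since $\int X^3V=0$, integration gives
$$\tfrac23(w^3-j^3)=\int X^4+\int BV^2,\qquad B=2(k-1)W+kX(2X+Y).$$
We know that $|W|,|X|\le w$, that $Y^2\le kw^2$, and that $X(2X+Y)\ge-Y^2/8$. For $w\le0.28$ and $k\le1.1$, this yields $-0.07\le B\le0.32$. Dividing by $w-j$ and using (4), we get
$$\tfrac23(w^2-wd+d^2)=\beta\,\sigma d\quad\text{for some }\beta\in[0.965,\,1.16].$$
Finally $0.972\,w^2\le w^2-wd+d^2\le w^2$, because $0<d\le0.028\,w$. ∎

Set
$$w_1=0.255,\qquad w_2=0.275,\qquad s_1=w_1-\frac{0.55\,w_1^2}\sigma,\qquad s_2=w_2-\frac{0.7\,w_2^2}\sigma.$$
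We apply the fine estimate of Prop. 3.3 for $w\le0.28$ and the coarse one for $w\geq0.28$. This gives
$$j<-\tfrac14\ \text{ on }[w_1,1],\qquad j(w_1)\ge-s_1,\qquad j\le-s_2\ \text{ on }[w_2,1].\tag{5}$$

The axis is normally hyperbolic at both ends of these bursts. By the analytic unstable manifold theorem and variation of constants, $j(w)$ and $\Gamma_w(t)$ are holomorphic for $w$ near $[w_1,1]$ and $t$ in a thin strip around $\mathbb R$. Uniformly,
$$\begin{aligned}\xi^w&=e^{\lambda(w)t}\big(e_+(w)+O(|e^{2\lambda(w)t}|)\big),&W^w&=w+O(|e^{2\lambda(w)t}|),&&\operatorname{Re}t\le0,\\ \xi^w&=e^{tA(j(w))}c(w,t),&W^w&=j(w)+O(\|e^{tA(j(w))}\|^2),&&\operatorname{Re}t\ge0,\end{aligned}\tag{6}$$
where the vector $c(w,t)$ is holomorphic, bounded and bounded away from $0$.

**Levels.** For $s<R$, the entry–exit integral is
$$G_R(s)=\int_0^s\frac{\operatorname{Re}\lambda(\tau)}{R-\tau}\,d\tau.$$
It decreases for $s<0$ and increases for $s>0$.

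**Proposition 3.4.** *There is a nonempty open interval $\mathcal I\subset(3/4,1)$ such that, for $R\in\mathcal I$,*
$$G_R(j(w_1))<G_R(w_1)\qquad\text{and}\qquad\min_{w_2\le w\le1}G_R(j(w))>G_R(w_2).$$

*Proof.* Let $h_i(R)=G_R(-s_i)-G_R(w_i)$. By (5), it is enough to find an interval on which $h_1<0<h_2$.

For $s\ge-1/4$, the substitution $\tau=\lambda+\lambda^2$ gives
$$G_R(s)=-2\lambda(s)-l\log\Big(1-\frac{\lambda(s)}l\Big)+(1+l)\log\Big(1+\frac{\lambda(s)}{1+l}\Big),\qquad l=\lambda(R).$$
For $s<-1/4$ we have $G_R(s)=G_R(-\frac14)+\frac12\log\frac{R-s}{R+1/4}$. These formulas give
$$G_{3/4}(-0.255)=0.0477\ldots<0.0492\ldots=G_{3/4}(0.255),$$
$$G_1(-0.25)=0.0355\ldots>0.0343\ldots=G_1(0.255).$$
Since $0.25<s_1<0.255$, we get $h_1(3/4)<0<h_1(1)$.

We claim that $h_2>h_1$ on $[3/4,1]$. Indeed,
$$h_2-h_1=\int_{s_1}^{s_2}\frac{ds}{2(R+s)}-\int_{w_1}^{w_2}\frac{\lambda(s)}{R-s}\,ds.$$
We have $s_2-s_1\ge0.01828$ and $(s_1+s_2)/2\le0.265$. By convexity, the first integral is at least $0.00914/(R+0.265)$.

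By concavity, $\lambda(0.265+t)\le0.2177+0.7t$ for $|t|\le0.01$. With $D=R-0.265\ge0.485$, the second integral is therefore at most
$$2\int_0^{0.01}\frac{0.2177D+0.7t^2}{D^2-t^2}\,dt\le\frac{0.00436}{R-0.265}.$$
The claim follows, because $914(R-0.265)>436(R+0.265)$ for $R\ge3/4$.

We take as $\mathcal I$ a short interval ending at the first zero of $h_1$ in $(3/4,1)$. ∎

From now on we fix $R_0\in\mathcal I$ and write $G=G_{R_0}$. The analytic function $H=G\circ j-G$ is negative at $w_1$ and positive at $w_2$. We fix a **balanced level** $w_*\in(w_1,w_2)$ at which $H$ changes sign from negative to positive. In particular $H'(w_*)\ge0$.

**Bursts and drifts for $\varepsilon>0$.** Put $\delta=\varepsilon^4$. We use the cross-section $\xi_+=\delta$, whose points are
$$\Sigma(w,v)=\big(\delta e_+(w)+\delta v\,e_-(w),\ w\big).$$
We allow complex initial data and complex $R$, so that estimates of values will give estimates of derivatives. Constants $C$ do not depend on $\varepsilon$, and all error terms are uniform as $\varepsilon\to0$.

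Given a real $\bar w\in[w_1,1]$, let $n(t)=e^{\lambda(\bar w)t}$ for $t\le0$ and $n(t)=e^{-t/2}$ for $t\ge0$. Define $T_\pm>0$ by $n(-T_-)=n(T_+)=\delta$.

**Proposition 3.5 (Burst Proposition).** *Let $|w-\bar w|\le\sqrt\varepsilon$, $|v|\le1$ and $|R|\le2$. For small $\varepsilon$, the solution of (2) that passes through $\Sigma(w,v)$ at time $-T_-$ exists up to time $T_+$ and stays within $o(1)$ of $\Gamma_{\bar w}(t)$. Moreover,*
$$\xi(T_+)=\xi^{\bar w}(T_+)+o(\delta),\qquad W(T_+)=j(w)+O(\varepsilon^{3/4}),$$
*and $C^{-1}\delta\le|\xi^{\bar w}(T_+)|\le C\delta$.*

*Proof.* The last assertion follows from (6), since $A(j(\bar w))$ has simple eigenvalues with real part $-1/2$.

Let $T=T_-+T_+=O(|\log\varepsilon|)$. We compare the solution with
$$(\tilde\xi,\tilde W)(t)=\Gamma_w(t+t_0),\qquad t_0=T_-\big(1-\lambda(\bar w)/\lambda(w)\big)=O(\sqrt\varepsilon\,T).$$
By (6), at time $-T_-$ we have $\tilde\xi=\delta e_+(w)+O(\delta^3)$ and $\tilde W=w+O(\delta^2)$. On $[-T_-,T_+]$ we have $\tilde\xi=\xi^{\bar w}+o(n)$ and $\tilde W=W^{\bar w}+o(1)$. Also $\tilde W=w+O(n^2)$ for $t\le0$, and $\tilde W=j(w)+O(n^2)$ for $t\ge0$.

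Write
$$\xi=\tilde\xi+S+n\psi,\qquad W=\tilde W+\zeta,\qquad S(t)=\delta v\,e^{\lambda_-(w)(t+T_-)}e_-(w).$$
Initially $\psi,\zeta=O(\delta^2)$. As long as $|\psi|,|\zeta|\le1$,
$$\psi'=\Big(A(\tilde W)-\frac{n'}n\Big)\psi+O(|\zeta|)+O\Big(\frac{|\tilde W-w|\,|S|}n\Big),\qquad|\zeta'|\le Cn^2|\psi|+C\varepsilon.$$
The last term of the first equation is $O(\delta)$. For $t\le0$ this holds because $\tilde W-w=O(n^2)$. For $t\ge0$ it holds because $n\ge\delta$ and $|S|\le C\delta e^{-T_-}\le C\delta^2$.

Up to $O(n^2+\sqrt\varepsilon)$, the matrix $A(\tilde W)-n'/n$ equals $A(\bar w)-\lambda(\bar w)$ for $t<0$ and $A(j(\bar w))+\frac12$ for $t>0$. Both constant matrices generate bounded forward flows, and the error has bounded integral. So the forward evolution operator is bounded, and
$$|\psi(t)|\le C\varepsilon+C\int_{-T_-}^t|\zeta|,\qquad|\zeta(t)|\le C\varepsilon T+C\int_{-T_-}^tn^2|\psi|.$$
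Insert the second inequality in the first and use $t-s\le(1+|t|)(1+|s|)$. The function $\phi=|\psi|/(1+|t|)$ then satisfies
$$\phi(t)\le C\varepsilon T^2+C\int_{-T_-}^t(1+|s|)^2n(s)^2\phi(s)\,ds.$$
The kernel is integrable on $\mathbb R$, so Gronwall's inequality gives $\phi=O(\varepsilon T^2)$. Hence $\psi=O(\varepsilon T^3)$ and $\zeta=O(\varepsilon T^2)$. In particular the bounds $|\psi|,|\zeta|\le1$ persist up to $T_+$, and the proposition follows. ∎

For the drift we restart the time at $0$. Take real numbers $\bar R\in[3/4,1]$ and $\bar W_0\in[-2,-1/4]$, and let
$$\bar W(t)=\bar R-(\bar R-\bar W_0)e^{-\varepsilon t},$$
$$\mathcal E(t)=\exp\int_0^t\operatorname{Re}\lambda(\bar W)=\exp\frac{G_{\bar R}(\bar W(t))-G_{\bar R}(\bar W_0)}\varepsilon.$$

**Proposition 3.6 (Drift Proposition).** *Suppose that $0<\bar W(t_1)\le0.3$ and $\mathcal E(t_1)\le1$. Let $(\xi,W)$ solve (2) with $R=\bar R+O(\varepsilon)$, $W(0)=\bar W_0+O(\varepsilon)$ and $\xi(0)=O(\delta)$. Let $(\hat\xi,\hat W)$ solve the same initial value problem with the term $P$ deleted. Then, on $[0,t_1]$,*
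$$|\xi|\le\varepsilon^{-1}\delta\,\mathcal E,\qquad W=\hat W+O(\varepsilon^5),\qquad\xi=\hat\xi+O(\varepsilon^2\delta\,\mathcal E).$$

*Proof.* Note that $t_1=O(1/\varepsilon)$ and that $\mathcal E\le1$ on $[0,t_1]$. We first show that the evolution operator of $\hat\xi'=A(\hat W)\hat\xi$ satisfies
$$\|\mathcal M(t,s)\|\le C\varepsilon^{-2/3}\,\mathcal E(t)/\mathcal E(s),\qquad0\le s\le t\le t_1.\tag{7}$$
The function $Z=e^{t/2}\hat X$ solves
$$Z''=fZ,\qquad f=\hat W+\tfrac14.\tag{8}$$
Here $f=f_0+O(\varepsilon)$, where $f_0=\bar W+\frac14$ is real and $f_0'\ge\varepsilon/C$. Let $\varrho=\max(|f_0|^{1/2},\varepsilon^{1/3})$ and $K^2=\varrho^2|Z|^2+|Z'|^2$. Then
$$\frac{K'}K\le\max\Big(\frac{\varrho'}\varrho,0\Big)+\frac{|\varrho^2+f_0|}{2\varrho}+\frac{C\varepsilon}\varrho.$$
The first term has integral at most $\log(C\varepsilon^{-1/3})$. The second equals $\operatorname{Re}\lambda(\bar W)+\frac12$, except during a time $O(\varepsilon^{-1/3})$ when it is at most $\varepsilon^{1/3}$. The third has integral at most $C\int|f_0|^{-1/2}df_0\le C$. Passing from $K$ to $|(Z,Z')|$ costs another factor $C\varepsilon^{-1/3}$. This proves (7).

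As long as $|\xi|\le\varepsilon^{-1}\delta\mathcal E$, we have $P(\xi)=O(\varepsilon^6)$, and so $W-\hat W=O(\varepsilon^5)$. Variation of constants and (7) then give
$$|\xi-\hat\xi|\le C\varepsilon^{-1}\cdot\varepsilon^{-2/3}\cdot\varepsilon^5\cdot\varepsilon^{-1}\delta\,\mathcal E\le C\varepsilon^2\delta\,\mathcal E.$$
Since $|\hat\xi|\le C\varepsilon^{-2/3}\delta\mathcal E$, the assumed bound on $\xi$ persists up to $t_1$. ∎

**The trapping region of the origin.** By (5) and (6), the closure of the union of the bursts $\Gamma_w$, $w_2\le w\le1$, does not contain $(0,0,w_*)$. Fix $d_0\in(0,w_2-w_*)$ such that this closure misses the set $\{|\xi|\le d_0,\ |W-w_*|\le d_0\}$. Let
$$\mathcal N=\{|\xi|<d_0,\ \ |W-w_*|<d_0,\ \ |\xi_+|>\delta/2\}.$$

**Proposition 3.7 (Trapping Proposition).** *Let $R=R_0+O(\varepsilon)$ be real, and let $\varepsilon$ be small. Then every compact invariant set all of whose trajectories meet $\mathcal N$ is hidden.*

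*Proof.* We apply Prop. 2.1. Trajectories starting close enough to $C_\pm$ stay close to $C_\pm$, so they miss $\mathcal N$. The box
$$\mathcal B=\{|\xi_+|\le\delta,\ \ |\xi_-|\le\delta,\ \ w_2\le W\le1\}$$
is a neighborhood of $O$ disjoint from $\mathcal N$. It remains to show that a trajectory leaving $\mathcal B$ returns to it without meeting $\mathcal N$.

In $\mathcal B$ we have $W'=\varepsilon(R-W)+O(\delta^2)$, so the flow points inwards on the faces $W=w_2$ and $W=1$. By (3), it also points inwards on the faces $|\xi_-|=\delta$. Up to symmetry, the trajectory therefore leaves at a point $\Sigma(w,v)$ with $w_2\le w\le1$ and $|v|\le1$.

By Prop. 3.5 with $\bar w=w$, it follows $\Gamma_w$, and so it misses $\mathcal N$ during the burst. At the end of the burst, $\xi=O(\delta)$ and the level is $\bar W_0=j(w)+o(1)$.

By Prop. 3.4, there are $w_3\in(w_2,0.3)$ and $h>0$, independent of $w,v,\varepsilon$, such that $G_R(w_3)\le G_R(\bar W_0)-h$. Apply Prop. 3.6 with $\bar R=R$ and $\bar W(t_1)=w_3$. While $\bar W\le0$, the level is far from $w_*$. While $0\le\bar W\le w_3$,
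$$|\xi|\le\varepsilon^{-1}\delta e^{-h/\varepsilon}=o(\delta).$$
So the trajectory misses $\mathcal N$ during the drift too. At time $t_1$ it is in the interior of $\mathcal B$. ∎

**The return map.** We now compute the return map at the balanced level.

**Proposition 3.8 (Return Proposition).** *There are constants $\kappa\ge1$ and $L>0$ with the following property. Let $\mathcal K$ be a compact box in $(0,\pi)\times\mathbb R\times\mathbb R$. For small $\varepsilon$, system (2) has a family of Poincaré maps $F_a(\theta,y)$, defined for $(\theta,y,a)\in\mathcal K$, such that:*

1. *their domains lie in $\mathcal N$;*
2. *$R$ is an increasing affine function of $a$, and $R=R_0+O(\varepsilon)$;*
3. *as $\varepsilon\to0$, with all derivatives in $(\theta,y,a)$,*
$$F_a(\theta,y)\to(g_a(\theta),0),\qquad g_a(\theta)=\kappa\theta-L\log\sin\theta+a.$$

*Proof.* Write $j_*=j(w_*)$ and $j_*'=j'(w_*)$.

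STEP 1: the burst. For real $\bar w$, let $j_\varepsilon(\bar w)$ be the value $W(T_+)$ in Prop. 3.5 when $(w,v,R)=(\bar w,0,R_0)$. The function $j_\varepsilon$ is continuous and converges uniformly to $j$. Since $H$ changes sign at $w_*$, we can choose $\bar w=\bar w_\varepsilon\to w_*$ such that
$$G(\bar W_0)=G(\bar w),\qquad\text{where }\bar W_0=j_\varepsilon(\bar w).\tag{9}$$
Consider the data
$$w=\bar w+\varepsilon u,\qquad v=\sqrt\varepsilon\,y,\qquad R=R_0+\varepsilon\rho,$$
with $(u,y,\rho)$ in a bounded subset of $\mathbb C^3$. On the polydisc of Prop. 3.5, the function $W(T_+)-j(w)$ is holomorphic and $O(\varepsilon^{3/4})$. By Cauchy's estimate, it varies by $O(\varepsilon^{5/4})$ over our data. Restarting the time at the end of the burst, we obtain
$$W(0)=\bar W_0+\varepsilon j_*'u+o(\varepsilon),\qquad\xi(0)=\xi^{\bar w}(T_+)+o(\delta).\tag{10}$$
Let $\bar R=R_0$, and define $t_1$ by $\bar W(t_1)=\bar w$. By (9), $\mathcal E(t_1)=1$, so Prop. 3.6 applies.

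STEP 2: the phase. Equation (8) is Bessel's equation, with
$$\nu=\frac2\varepsilon\sqrt{R+\tfrac14},\qquad\chi=\frac2\varepsilon\sqrt{R-\hat W(t)}.$$
Indeed, $\chi'=-\varepsilon\chi/2$ and $f=\varepsilon^2(\nu^2-\chi^2)/4$. For real arguments, set
$$\Omega(W)=|W+\tfrac14|^{1/2},\qquad\Phi(W,R)=\Big|\int_{-1/4}^W\frac{\Omega(s)}{R-s}\,ds\Big|.$$
We continue $\Omega$, $\Phi$ and $G_R(W)$ analytically near $(j_*,R_0)$ and near $(w_*,R_0)$. In Debye's Formulas, $\Delta=2\Omega/\varepsilon$ and $\Psi=\Phi/\varepsilon$.

Write $Z=b_1Z_1+b_2Z_2$, where
$$Z_1=-\sqrt{\pi/\varepsilon}\;Y_\nu(\chi),\qquad Z_2=\sqrt{\pi/\varepsilon}\;J_\nu(\chi).$$
At $t=0$ we are in the oscillatory case, because $j_*<-1/4$. With $\Omega_0=\Omega(j_*)$ and $\vartheta=\Phi(W(0),R)/\varepsilon+\pi/4$,
$$(Z_1,Z_1')=(\Omega_0^{-1/2}\cos\vartheta,\ \Omega_0^{1/2}\sin\vartheta)+o(1),$$
$$(Z_2,Z_2')=(\Omega_0^{-1/2}\sin\vartheta,\ -\Omega_0^{1/2}\cos\vartheta)+o(1).$$
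Hence $b_2=O(\delta)$ and
$$b_1=\Omega_0^{1/2}Z(0)\cos\vartheta+\Omega_0^{-1/2}Z'(0)\sin\vartheta+o(\delta).$$
By (10), $\vartheta$ is the sum of a real number depending only on $\varepsilon$ and of $p_1u+p_2\rho+o(1)$, where
$$p_1=\partial_W\Phi(j_*,R_0)\,j_*',\qquad p_2=\partial_R\Phi(j_*,R_0)<0.$$
Again by (10), up to $o(\delta)$ the vector $(Z(0),Z'(0))$ is real, depends only on $\varepsilon$, and has length comparable to $\delta$. Therefore
$$b_1=\delta\big(c_\varepsilon\,\Omega(w_*)^{1/2}\sin\theta+o(1)\big),\qquad\theta:=\theta_\varepsilon+p_1u+p_2\rho,\tag{11}$$
for some $\theta_\varepsilon\in[0,2\pi)$ and $c_\varepsilon\in[C^{-1},C]$ depending only on $\varepsilon$.

STEP 3: the exit. Near the axis we use the magnified coordinates
$$\hat x=\xi_+/\delta,\qquad\hat y=\xi_-/(\delta\sqrt\varepsilon),\qquad\hat u=(W-\bar w)/\varepsilon.$$
At time $t_1$, the coordinate $\hat u$ is bounded. Since $\varepsilon t_1=\int_{W(0)}^{\hat W(t_1)}ds/(R-s)$, equations (9) and (10) give
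$$-\frac{t_1}2+\frac{\Phi(\hat W(t_1),R)}\varepsilon=\frac{G_R(\hat W(t_1))-G_R(W(0))}\varepsilon=\gamma(\hat u-\kappa u-q\rho)+o(1),$$
where
$$\gamma=G'(w_*)>0,\qquad\kappa=\frac{G'(j_*)j_*'}\gamma,\qquad q=\frac1\gamma\,\partial_R\big(G_R(j_*)-G_R(w_*)\big)\Big|_{R=R_0}.$$
At this time we are in the exponential case of Debye's Formulas. The contribution of $Z_2$ is exponentially small, and $Z_1'/Z_1=\Omega(\hat W)+O(\varepsilon)$. Together with Prop. 3.6, this gives $V-\lambda(W)X=O(\varepsilon\delta)$. So, at time $t_1$,
$$\hat x=c_\varepsilon\sin\theta\;e^{\gamma(\hat u-\kappa u-q\rho)}+o(1),\qquad\hat y=o(1).$$

By (3), on bounded sets of the magnified coordinates the vector field converges to
$$\hat x'=\lambda(w_*)\hat x,\qquad\hat y'=\lambda_-(w_*)\hat y,\qquad\hat u'=R_0-w_*.$$
This limit preserves $\hat xe^{-\gamma\hat u}$. Restrict $\theta$ to a compact subset of the strip $0<\operatorname{Re}\theta<\pi$, where $\operatorname{Re}\sin\theta>0$. By the implicit function theorem, the solution crosses $\hat x=1$ transversally at a time $t_1+O(1)$. This time is holomorphic in the data and real for real data. The crossing point is $\Sigma(\bar w+\varepsilon\hat u,\sqrt\varepsilon\,\hat y)$, with
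$$\hat u=\kappa u+q\rho-\gamma^{-1}\log(c_\varepsilon\sin\theta)+o(1),\qquad\hat y=o(1).\tag{12}$$

STEP 4: the constants. We have $\kappa=1+H'(w_*)/\gamma\ge1$. Since $G'(j_*)<0$, it follows that $j_*'<0$. Since $\partial_W\Phi(j_*,R_0)<0$, we get $p_1>0$.

Next,
$$\partial_R\big(R\,G_R(s)\big)=-\int_0^s\frac{\tau\operatorname{Re}\lambda(\tau)}{(R-\tau)^2}\,d\tau$$
is positive for $s<0$ and negative for $s>0$. As $G(j_*)=G(w_*)$, this shows that $q>0$.

Because $p_1\neq0$, we may use $\theta$ from (11) as a coordinate in place of $u$. Then (12) becomes $(\theta,y)\mapsto(g_a(\theta),0)+o(1)$, with $L=p_1/\gamma$ and
$$a=(1-\kappa)\theta_\varepsilon-L\log c_\varepsilon+\big((1-\kappa)p_2+p_1q\big)\rho.$$
The constant term is bounded, and the coefficient of $\rho$ is a positive constant. So bounded sets of $(\theta,y,a)$ correspond to bounded sets of $(u,y,\rho)$. This gives items 1 and 2. The convergence is uniform on a complex neighborhood of $\mathcal K$, which gives item 3.

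Finally, $F_a$ is a local diffeomorphism by transversality. Two points with the same image lie on one trajectory, a bounded time apart. By (3), $\xi_+$ increases strictly during any bounded time after leaving the section. Since $\xi_+=\delta$ at both points, they coincide. So $F_a$ is an embedding. ∎

**Proposition 3.9.** *The family $g_a$ has a parameter $a_0$ with an attracting fixed point, and a full parameter $a_*<a_0$.*

*Proof.* We have $g_a''=L/\sin^2\theta>0$, and $g_a\to+\infty$ at both ends of $(0,\pi)$. Let $c$ be the point of minimum, and define $a_0$ by $g_{a_0}(c)=c$.

For $a\le a_0$ there is a unique fixed point $p_a>c$, and it has a unique preimage $\hat p_a<c$. For $a<a_0$, convexity gives condition 1 of Def. 3.1. The difference $g_a(c)-\hat p_a$ is positive at $a_0$ and negative for very negative $a$. Let $a_*$ be one of its zeros. Then condition 2 holds.

At $a_*$, put $m=g'(p)$ and $s=-g'(\hat p)$. Strict convexity gives
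$$s(c-\hat p)>p-\hat p,\qquad m(p-c)>p-\hat p.$$
So $1/s+1/m<1$, and
$$\frac d{da}\big(g_a^2(c)-p_a\big)=-s+\frac m{m-1}<0.\qquad∎$$

**Hidden attractors.** Let $I$ be the interval of values of $r$ that corresponds to $\mathcal I$. Thus
$$I\subset\Big(1+\frac{3(\sigma+1)^2}{4\sigma},\ 1+\frac{(\sigma+1)^2}\sigma\Big).$$

**Theorem 3.1.** *Let $\sigma\ge10$ and $r_0\in I$. There are $C,b_0>0$ such that, for every $b\in(0,b_0)$, the interval $[r_0-Cb,\,r_0+Cb]$ contains:*

1. *a set of positive Lebesgue measure of values of $r$ for which (1) has a hidden strange attractor;*
2. *an open interval of values of $r$ for which (1) has a hidden attracting periodic orbit;*
3. *an open interval in which, for a residual set of values of $r$, (1) has infinitely many hidden attracting periodic orbits.*

*For all these parameters, $C_\pm$ are asymptotically stable.*

*Proof.* Apply Prop. 3.8 to a box $\mathcal K$ whose interior contains $[\hat p_{a_*},p_{a_*}]\times\{0\}\times[a_*,a_0]$. The corresponding values of $r$ lie within $Cb$ of $r_0$ and depend affinely on $a$. They have $R<1$, so $C_\pm$ are stable. By Prop. 3.7, the set $[K]$ is hidden for every compact invariant set $K$ of $F_a$ or of one of its iterates. So it is enough to find attractors of these maps.

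For small $b$ and $a$ near $a_0$, the map $F_a$ has an attracting fixed point near $(c,0)$. This proves item 2.

By Props. 3.9 and 3.1, for small $b$ the family $F_a$ has a nondegenerate tangency near $a_*$. The Newhouse Theorem then gives item 3, because a periodic trajectory meets the domain of $F_a$ in finitely many points.

By Prop. 3.2, on some parameter interval an iterate of $F_a$ is $\eta$-quadratic, with $\eta$ as small as we wish. The Hénon-like Theorem gives item 1. ∎

**Hidden towers.** Repeated use of Prop. 3.2 produces nested trapping regions. We use them to separate nodes, as is done for the logistic map in [DLY21a].

**Theorem 3.2.** *The interval $[r_0-Cb,\,r_0+Cb]$ of Theorem 3.1 contains uncountably many values of $r$ for which the graph of (1) contains an infinite tower of hidden nodes.*

*Proof.* Let $q_\mu(x)=\mu-x^2$ for $1.5\le\mu\le1.6$, and let $p_\mu=\frac12(\sqrt{1+4\mu}-1)$ be its positive fixed point. On this parameter interval, the function $q_\mu^2(0)+p_\mu=\mu-\mu^2+p_\mu$ has negative derivative and changes sign. Call its zero $\mu_*$.

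This parameter is full for $g=q_\mu^2$, with $c=0$. Indeed $g'(x)=4x(\mu-x^2)$, $g(-p_\mu)=p_\mu$, and $g'(p_\mu)=4p_\mu^2>1$. The other fixed points of $g$ are $-1-p_\mu$ and $\frac12(1\pm\sqrt{4\mu-3})$, and they lie outside $[0,p_\mu]$.

Hence we can fix $\eta$ so that every $\eta$-quadratic family has the following properties for $1.5\le\mu\le1.6$.

- The rectangle $D=[-1.7,1.7]\times[-1,1]$ is trapping.
- There is a saddle $S$ near $(p_\mu,0)$, whose local stable manifold crosses the segment $\ell=[-1,1]\times\{0\}$ transversally.
- The second iterate has a nondegenerate tangency for $S$ at a parameter near $\mu_*$ (Prop. 3.1).

Start from an $\eta$-quadratic iterate $F^{(1)}$ of $F_a$, as in the proof of Theorem 3.1. Given $F^{(i)}$, with its objects $D_i,S_i,\ell_i$, Prop. 3.2 provides an $\eta$-quadratic iterate $F^{(i+1)}$ on a smaller closed parameter interval. We can require that
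$$D_{i+1}\subset D_i,\qquad\ell_{i+1}\subset W^u(S_i),\qquad\operatorname{diam}D_{i+1}<1/i,$$
and that $D_{i+1}$ miss the periodic trajectory through $S_i$. At every step there are infinitely many disjoint parameter intervals to choose from. So uncountably many parameters belong to an infinite nested sequence of them. Fix one.

*The nodes.* Let $\mathcal A_i$ be the attracting set of the flow determined by $D_i$. These sets are nested, and they are hidden by Prop. 3.7. Let $N_i$ be the node containing $S_i$. Since $S_i\in\mathcal A_i\setminus\mathcal A_{i+1}$, we have $N_i\subset\mathcal A_i\setminus\mathcal A_{i+1}$.

Let $N_\infty=\bigcap_i\mathcal A_i$. Each of its trajectories visits every $D_i$ at arbitrarily large positive and negative times. So both limit sets of that trajectory contain the single point of $\bigcap_iD_i$, and $N_\infty$ lies in one node. As a nested intersection of attracting sets, $N_\infty$ is that whole node and is Lyapunov stable. The nodes $N_1,N_2,\dots,N_\infty$ are distinct and hidden.

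*The edges.* Take an arc that crosses the local stable manifold of $S_j$ transversally. By the inclination lemma, an iterate of $F^{(j)}$ maps one of its subarcs onto an arc $C^1$-close to $\ell_{j+1}$. This image lies in $D_{j+1}$ and crosses the local stable manifold of $S_{j+1}$ transversally.

Apply this repeatedly, beginning with $\ell_{i+1}\subset W^u(S_i)$. We obtain points of $W^u(S_i)\cap W^s(S_j)$ for every finite $j>i$, hence an edge from $N_i$ to $N_j$. We also obtain a nested sequence of compact subarcs of $\ell_{i+1}$. The trajectory of a point in their intersection enters every $D_j$, so its forward limit set lies in $N_\infty$. This gives an edge from $N_i$ to $N_\infty$. ∎
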